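\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\eps}{\epsilon}
\title{Coarsely approximating observables is as hard as counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, \v{S}tefankovi\v{c} and Vigoda proved that local observables of spin systems on bounded-degree bipartite graphs have no FPRAS unless $\BIS$ has one. Under the same assumption, and for the same models, parameters and observables, we rule out approximation within some constant factor, and even within an additive error linear in the number of vertices. For 2-spin systems on general graphs, the same reduction gives constant-factor hardness throughout the non-uniqueness region, where it was known only for a dense set of fields.

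We also identify the optimal approximation factor for the average size of an independent set in a bipartite graph. Every factor above a constant $r^*$ is achievable in polynomial time, and every factor below $r^*$ is $\BIS$-hard, already for bounded degree. The constant is given by an extremal formula, and for uniformly random independent sets $1.17<r^*<1.22$.
\end{abstract}

\section{Introduction}

How accurate must an estimate of the average size of an independent set be before it becomes as hard to obtain as an approximate count? Does the difficulty disappear if we settle for an error of a few percent?

We show, for a wide range of Gibbs distributions, that a sufficiently small \emph{constant} error already carries the full difficulty of approximate counting. We begin with independent sets, and then turn to the Potts model and to general 2-spin systems.

For a graph $G$ and $\lambda>0$, the hard-core model gives an independent set $I$ probability $\lambda^{|I|}/Z_\lambda(G)$. Let $\Mc_\lambda(G)$ be the expected size of $I$. An \emph{$r$-approximation} is a randomized polynomial-time algorithm whose output is within a factor $r$ of the true value with probability at least $3/4$. The problem $\BIS$ asks for $Z_1(G)$ on bipartite graphs, and is conjectured to have no FPRAS \cite{DGGJ}.

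On graphs of maximum degree $5$, Weitz's algorithm \cite{Wei} approximates $Z_1$ and $\Mc_1$ to any accuracy. For degree $6$, approximating $Z_1$ is NP-hard \cite{Sly}, and so is approximating $\Mc_1$ within some constant factor \cite{GSV20}. The latter proof starts from a gap version of \textsc{MaxCut}, which is of no use on bipartite graphs. There, Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV22} ruled out an FPRAS for $\Mc_1$ unless $\BIS$ has one. Their reduction needs inverse-polynomial accuracy, and they suggested that constant-factor hardness would require $\BIS$ to be hard within an exponential factor. Our first result shows that no extra assumption is needed.

\begin{theorem}\label{thm:IS}
For every $\Delta\geq6$ there is $\kappa>0$ such that $\Mc_1$ has no $(1+\kappa)$-approximation on bipartite graphs of maximum degree $\Delta$, unless $\BIS$ has an FPRAS.
\end{theorem}

Conversely, an FPRAS for $\BIS$ gives one for $\Mc_1(G)=\sum_vZ_1(G-N[v])/Z_1(G)$. So the coarse problem and $\BIS$ are equivalent.

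\subsection{Ferromagnetic Potts model}

The Potts model weights a colouring $\sigma:V\to[q]$ by $\beta^{m(\sigma)}$, where $m(\sigma)$ counts monochromatic edges. Following \cite{GSV22}, we call $\E[m(\sigma)]$ the \emph{susceptibility}. For $q,\Delta\geq3$ and $\beta>\beta_c(q,\Delta)=\frac{q-2}{(q-1)^{1-2/\Delta}-1}$, approximating the partition function on bipartite graphs of maximum degree $\Delta$ is $\BIS$-hard \cite{GSVY}. In this range \cite[Theorem 2]{GSV22} excludes an FPRAS for the susceptibility.

Say that an observable is \emph{$\kappa$-estimable} on a class of graphs if a randomized polynomial-time algorithm computes it within additive error $\kappa|V|$, with probability at least $3/4$. Our observables are $O(|V|)$ on bounded-degree graphs. Hence excluding this for some $\kappa>0$ also excludes some constant relative error, and the order $|V|$ is the best possible.

\begin{theorem}\label{thm:Potts}
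Let $q,\Delta\geq3$ and $\beta>\beta_c(q,\Delta)$. There is $\kappa>0$ such that the susceptibility is not $\kappa$-estimable on bipartite graphs of maximum degree $\Delta$, unless $\BIS$ has an FPRAS.
\end{theorem}

\subsection{General 2-spin systems}

A 2-spin system weights $\sigma:V\to\{0,1\}$ by $\lambda^{|\sigma|}\beta^{m_0(\sigma)}\gamma^{m_1(\sigma)}$. Here $|\sigma|$ counts the vertices of spin $1$, and $m_i(\sigma)$ counts the edges with both ends of spin $i$. We take $\lambda>0$ and $\beta,\gamma\geq0$, not both zero, with $\beta\gamma<1$. The hard-core model is the case $(\beta,\gamma)=(1,0)$.

The \emph{non-uniqueness region} $\mathcal N_\Delta$ consists of the triples for which $f(x)=\frac1\lambda\big(\frac{\beta x+1}{x+\gamma}\big)^{\Delta-1}$ has $|f'|>1$ at its positive fixpoint. In this region the partition function has no FPRAS on graphs of maximum degree $\Delta$ unless $\mathrm{NP}=\mathrm{RP}$ \cite{SS}. On bipartite such graphs it is $\BIS$-hard, except when $\beta=\gamma$ and $\lambda=1$ \cite{CGG}.

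\begin{definition}
The $(a,b,c)$ \emph{vertex-edge observable} is $\Oc(G)=\E[o(\sigma)]$, where $o(\sigma)=a|\sigma|+bm_0(\sigma)+cm_1(\sigma)$. It is \emph{non-trivial} if $(a,\beta b,\gamma c)\neq(0,0,0)$ and $(\beta,\lambda)\neq(\gamma,1)$.
\end{definition}

These are exactly the observables called non-trivial on bipartite graphs in \cite{GSV22}.

\begin{theorem}\label{thm:2spin}
Let $\Delta\geq3$ and $(\beta,\gamma,\lambda)\in\mathcal N_\Delta$. For every non-trivial vertex-edge observable $\Oc$ there is $\kappa>0$ such that:
\begin{enumerate}
\item $\Oc$ is not $\kappa$-estimable on bipartite graphs of maximum degree $\Delta$, unless $\BIS$ has an FPRAS;
\item $\Oc$ is not $\kappa$-estimable on graphs of maximum degree $\Delta$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

Item 1 strengthens \cite[Theorem 5]{GSV22} and contains Theorem~\ref{thm:IS}. The constant-factor hardness in Item 2 was known only for the magnetization $(1,0,0)$ and a dense set of $\lambda$ \cite{GSV20}; that result concerns deterministic algorithms and assumes only $\mathrm P\neq\mathrm{NP}$. Throughout, the model parameters are fixed reals that can be approximated within $\eta$ in time $\mathrm{poly}(1/\eta)$.

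\subsection{The optimal factor for bipartite independent sets}

Taking the supremum over non-empty bipartite graphs $A$, define
\[
\rho(\lambda)=\sup_A\rho_A,\qquad \rho_A=\frac{\lambda}{1+\lambda}\cdot\frac{\log_{1+\lambda}Z_\lambda(A)}{\Mc_\lambda(A)},\qquad r^*(\lambda)=\sqrt{\rho(\lambda)}.
\]

\begin{theorem}\label{thm:sharp}
For every $\lambda>0$ the constant $r^*(\lambda)$ is finite, and the following hold.
\begin{enumerate}
\item For every $r>r^*(\lambda)$, $\Mc_\lambda$ has an $r$-approximation on all bipartite graphs.
\item For every $1\leq r<r^*(\lambda)$ there is $\Delta$ such that $\Mc_\lambda$ has no $r$-approximation on bipartite graphs of maximum degree $\Delta$, unless $\BIS$ has an FPRAS.
\end{enumerate}
Moreover, $1.17<r^*(1)<1.22$.
\end{theorem}

We have no closed form for $r^*$, and we do not determine the optimal factor for a fixed $\Delta$.

\subsection{Outline of the paper}

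Section~\ref{sec:red} derives Theorems~\ref{thm:IS}, \ref{thm:Potts} and~\ref{thm:2spin} from two lemmas. These are proved for the Potts model in Section~\ref{sec:Potts} and for 2-spin systems in Section~\ref{sec:2spin}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Three proofs are deferred to the appendices.

Several ingredients come from earlier work. Phase gadgets originate with Sly \cite{Sly}. Goldberg and Jerrum \cite{GJ} used the first-order mean-field transition in a reduction for the Potts model. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda \cite{BCSV} let a counting instance select the phase of a gadget in order to prove hardness of identity testing. Gadgets with observable gaps, and their analysis by Cauchy's equation, are from \cite{GSV20,GSV22}. Our algorithm adapts the variational method that Liu and Yin \cite{LY} introduced for their subexponential algorithm for $\BIS$; see also \cite{Nar} for exponential-factor approximations at large $\lambda$.

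\section{From coarse estimates to counting}\label{sec:red}

Fix $\Delta$ and a model and observable as in Theorem~\ref{thm:Potts} or Theorem~\ref{thm:2spin}. For the Potts model write $o=m$. For 2-spin systems assume $\beta>0$; otherwise exchange the spins, which shifts the observable by $a|V|$. Let $\Cc$ be the class of all graphs, or of all bipartite graphs, of maximum degree at most $\Delta$.

\begin{theorem}\label{thm:red}
There is $\kappa>0$ such that, if the observable is $\kappa$-estimable on $\Cc$, then the partition function has an FPRAS on $\Cc$.
\end{theorem}

With the hardness results of \cite{GSVY,CGG,SS} quoted above, this gives Theorems~\ref{thm:IS}, \ref{thm:Potts} and~\ref{thm:2spin}.

\begin{definition}
For a 2-spin system, a \emph{site} is a vertex of degree at most $\Delta-1$, and its \emph{bit} $\xi$ is its spin. For the Potts model, a site is a pair of such vertices, and $\xi$ indicates that their colours agree. A \emph{sited graph} $H$ is a graph of maximum degree at most $\Delta$ with a chosen site. We set
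\[
p(H)=\Pr(\xi=1),\qquad \Gamma(H)=\E[o\mid\xi=1]-\E[o\mid\xi=0].
\]
In a bipartite sited graph, the two vertices of a Potts site must lie on opposite sides.
\end{definition}

Given the spins elsewhere, a vertex takes any prescribed Potts colour, or the spin $0$, with probability bounded below. It takes spin $1$ with probability bounded below when its neighbours all have spin $0$. Hence $c_0\leq p(H)\leq1-c_0$ for a constant $c_0>0$.

To \emph{attach} a sited graph $F$ to a site of $H$, join the two sites by one edge (2-spin) or by two disjoint edges (Potts). This preserves bipartiteness and the degree bound. Summing out $F$ multiplies the weight of each configuration of $H$ by a constant times $R_F^{\xi}$. Given that configuration, the expected contribution of $F$ and the new edges to $o$ is a constant plus $g_F\xi$. We call $R_F$ the \emph{field} and $g_F$ the \emph{gap} of $F$.

The field is a strictly monotone M\"obius function $R(p)$ of $p=p(F)$, given in \eqref{eq:RPotts} and \eqref{eq:R2spin}. All fields lie in a fixed compact subinterval of $(0,\infty)$.

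The reduction passes through the following promise problem.
\begin{description}
\item[\it Name] $\Gap(p_0,p_1)$.
\item[\it Instance] A sited graph $H$ in $\Cc$ with $p(H)\leq p_0$ or $p(H)\geq p_1$.
\item[\it Output] ``Low'' in the first case and ``high'' in the second.
\end{description}

\begin{lemma}\label{lem:gap}
There are bipartite sited graphs $D_0,D_1$, with $p_0=p(D_0)<p_1=p(D_1)$, such that a bounded-error polynomial-time algorithm for $\Gap(p_0,p_1)$ yields an FPRAS for the partition function on $\Cc$.
\end{lemma}

\begin{lemma}\label{lem:amp}
There are $\kappa_0>0$, $C\geq1$ and an algorithm that, for every large even $N$, lists in time $\mathrm{poly}(N)$ bipartite sited graphs with at most $CN$ vertices each. At least one listed graph $B$ has $|\Gamma(B)|\geq\kappa_0N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:red} (assuming Lemmas~\ref{lem:gap} and~\ref{lem:amp})]
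We solve $\Gap(p_0,p_1)$. Here and later, we repeat oracle calls so that all answers are valid with high probability. Given $H$, take a large even $N\geq|V(H)|^2$ and form the list of Lemma~\ref{lem:amp}.

For a listed $B$ let $y=p(B)/(1-p(B))$. With $H$ attached to $B$, the observable equals $f_B(p(H))+O(|V(H)|)$, where
\[
f_B(p)=\E_B[o\mid\xi=0]+\Gamma(B)\,\frac{yR(p)}{1+yR(p)}.
\]
The function $f_B$ is monotone. Since $y$ lies in a fixed compact interval, $|f_B(p_1)-f_B(p_0)|\geq c_1|\Gamma(B)|$ for a constant $c_1>0$.

Put $\kappa=c_1\kappa_0/(30C)$ and $E=3\kappa CN$. Attach $D_0$, $D_1$ and $H$ in turn to each $B$ and call the oracle. For large $N$ this gives $f_B(p_0)$, $f_B(p_1)$ and $f_B(p(H))$ within error $E$. Some $B$ has $|f_B(p_1)-f_B(p_0)|\geq10E$, so we can select a $B$ whose readings for $D_0$ and $D_1$ differ by at least $8E$.

Suppose the reading for $D_1$ is the larger; the other case is symmetric. Then $f_B$ is increasing. If $p(H)\geq p_1$, the reading for $H$ is at most $2E$ below that for $D_1$. If $p(H)\leq p_0$, it is at most $2E$ above that for $D_0$. These cases are disjoint.
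\end{proof}

\subsection{Proof overview}

The reduction of \cite{GSV22} integrates the observable to obtain $\log Z$, so its errors add up. We instead ask the oracle only which of two phases a graph is in. Both lemmas use a graph that acts as a balance, with two competing phases and a supply of small counterweights.

For Lemma~\ref{lem:gap}, we load the balance with many copies of $F$ and count the counterweights needed to tip it. This measures $p(F)$ to inverse-polynomial accuracy.

For Lemma~\ref{lem:amp}, we build a balance of linear size by placing constant-size gadgets on an expander. Adding counterweights one at a time, we must pass through a graph in which both phases have constant probability. In that graph, a single bit is correlated with a linear number of others. We never compute where this happens, which is why the lemma outputs a list.

\subsection{The gadgets}

We use the following phase gadgets, which are also restated in \cite{GSV22}. They have $k=q$ phases for the Potts model and $k=2$ phases, $+$ and $-$, for 2-spin systems.

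\begin{lemma}[{\cite[Lemma 28]{GSVY}, \cite[Lemma 9]{CGG}}]\label{lem:hub}
Given $t$ and $\eps$, a randomized algorithm outputs in time $\mathrm{poly}(t,1/\eps)$ a bipartite graph of maximum degree at most $\Delta$, with a set $W$ of \emph{ports} of degree at most $\Delta-1$, $t$ on each side. With probability at least $3/4$, its configurations can be assigned phases $Y$ so that, for every phase $i$ and every assignment $\zeta$ to $W$,
\[
\Pr(Y=i,\ \sigma_W=\zeta)=e^{\pm\eps}Q^i(\zeta)/k.
\]
Here $Q^i$ is a product measure. For the Potts model, each port has colour $i$ with a fixed probability $p_*\in(1/q,1)$, and the other colours are equally likely. For 2-spin systems, the sides are labelled $+$ and $-$; a port has spin $1$ with probability $q_+$ if it is on side $i$, and $q_-$ otherwise. The constants $0<q_-<q_+<1$ are efficiently approximable.
\end{lemma}

We call such a graph a \emph{hub}. When $t$ and $\eps$ are constants, a valid hub is hard-wired into the algorithm. Otherwise one hub is drawn for the whole reduction, and the success probability is restored by taking medians.

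Our graphs consist of $N$ copies of a hub, with edges and attachments at the ports, each port being used at most once. The \emph{ideal} distribution on phases and port spins is obtained by dropping the factors $e^{\pm\eps}$. For $\eps\leq1/10$ we have:
\begin{itemize}
\item[(I1)] The true and ideal probabilities of any event on phases and port spins agree within a factor $e^{2\eps N}$.
\item[(I2)] Consider a site made of ports, either vacant or carrying an attachment. Given all phases, the true and ideal probabilities that its bit is $1$ differ by at most $5\eps$.
\end{itemize}
The first is immediate. For the second, condition also on all the other ports. The ideal law of the site is unaffected, and at most two factors $e^{\pm\eps}$ remain, so the two laws agree within a factor $e^{4\eps}$.

For each $d\geq3$ and all large even $N$, one can construct in polynomial time a $d$-regular graph on $N$ vertices whose non-trivial eigenvalues are at most $2\sqrt{d-1}+\frac1{20}$ in absolute value \cite{Alon}. We call it the \emph{$d$-regular expander}. For $d=3$, at least $|S|(N-|S|)/(10N)$ edges leave each set $S$.

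\begin{lemma}\label{lem:coexist}
Let $B_0,\dots,B_J$ be graphs on the same $N$ hubs, and let $\Omega_0,\Omega_1$ be disjoint sets of phase vectors. Let $X=\sum_e\xi_e$ be a sum of at most $C_1N$ bits. Suppose that:
\begin{enumerate}
\item $\Omega_0\cup\Omega_1$ has probability $1-o(1)$ in every $B_j$, as do $\Omega_0$ in $B_0$ and $\Omega_1$ in $B_J$;
\item the laws of the phases in consecutive graphs agree within a factor $C_2$;
\item in every $B_j$, $\E[X\mid Y]-\E[X\mid Y']\geq c_2N$ for all $Y\in\Omega_1$ and $Y'\in\Omega_0$.
\end{enumerate}
Then, for large $N$, some $B_j$ has a bit $\xi_e$ with $\E[X\mid\xi_e=1]-\E[X\mid\xi_e=0]\geq c_3N$, where $c_3>0$ depends only on $C_1,C_2,c_2$.
\end{lemma}

\begin{proof}
Take the first $j$ for which $\Pr(\Omega_1)\geq1/2$. Then $\Pr(\Omega_0)\geq1/3$ in $B_{j-1}$, so $\Pr(\Omega_0)\geq1/(3C_2)$ in $B_j$. Hence $\mathrm{Var}(X)\geq(c_2N)^2/(6C_2)$ in $B_j$. The claim follows by averaging in
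\[
\mathrm{Var}(X)=\sum_e\mathrm{Cov}(\xi_e,X)=\sum_e\mathrm{Var}(\xi_e)\big(\E[X\mid\xi_e=1]-\E[X\mid\xi_e=0]\big).\qedhere
\]
\end{proof}

Deleting the attachment at a site does not change the conditional law of the remaining spins given the bit of that site. This is how we turn the conclusion of Lemma~\ref{lem:coexist} into a sited graph.

\section{Hardness of susceptibility for the Potts model}\label{sec:Potts}

\subsection{Links and the mean-field transition}

A colour-symmetric interaction between two spins $i,j$ is proportional to $1+\tau(q\one[i=j]-1)$ for some $\tau$, its \emph{transmissivity}. Transmissivities multiply in series. An edge has $\theta=\frac{\beta-1}{\beta+q-1}$. A sited graph $F$ has $\tau_F=\frac{qp(F)-1}{q-1}$, which is the probability that its site is connected in the random-cluster representation \cite{Gri}. Thus $\tau_F\in[0,1]$ and
\begin{equation}\label{eq:RPotts}
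R_F=\frac{1+(q-1)\theta^2\tau_F}{1-\theta^2\tau_F}.
\end{equation}

In the ideal distribution, a port is tied to the phase of its hub with transmissivity $\tau_*=\frac{qp_*-1}{q-1}$. A \emph{link} is an attachment between a left port of a hub $u$ and a right port of another hub $v$. A link of total transmissivity $\tau$ contributes a factor proportional to $e^{J(\tau)\one[Y_u=Y_v]}$ to the ideal weight of the phases, where
\[
J(\tau)=\ln\frac{1+(q-1)\tau_*^2\tau}{1-\tau_*^2\tau}=q\tau_*^2\tau\,(1+O(\tau)).
\]
For a vacant site with one port in each of $u$ and $v$, the ideal distribution has
\begin{equation}\label{eq:vacant}
\Pr(\xi=1\mid Y)=\tfrac1q+\tau_*^2\big(\one[Y_u=Y_v]-\tfrac1q\big).
\end{equation}

For a probability vector $x$ on $[q]$, let $s(x)=\sum_ix_i^2$ and $\Phi_K(x)=\frac K2s(x)-\sum_ix_i\ln x_i$. Write $\Phi_K^*$ for the maximum of $\Phi_K$. At $K_q=\frac{2(q-1)}{q-2}\ln(q-1)$, the maximizers are exactly the uniform vector and the permutations of $x^*=\big(\frac{q-1}q,\frac1{q(q-1)},\dots,\frac1{q(q-1)}\big)$ \cite{EW}. Put $s_0=1/q$ and $s_1=s(x^*)>s_0$.

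\begin{lemma}\label{lem:MF}
For $0<\delta\leq(s_1-s_0)/4$ there is $\zeta>0$ such that, for all $K\geq0$, the difference $\Phi^*_K-\Phi_K(x)$ is at least:
\begin{itemize}
\item[(a)] $\zeta$, if $s_0+\delta\leq s(x)\leq s_1-\delta$;
\item[(b)] $(K_q-K)\delta/2$, if $K\leq K_q$ and $s(x)\geq s_0+\delta$;
\item[(c)] $(K-K_q)\delta/2$, if $K\geq K_q$ and $s(x)\leq s_1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
At $K=K_q$, (a) holds by compactness. In general $\Phi_K=\Phi_{K_q}+(K-K_q)s/2$. Compare $x$ with the uniform vector if $K\leq K_q$, and with $x^*$ otherwise.
\end{proof}

The \emph{type} of a phase vector is its vector of colour frequencies. On $N$ hubs there are $N^{O(1)}$ types, and type $x$ contains $\exp(-N\sum_ix_i\ln x_i+O(\log N))$ vectors.

\subsection{The reduction -- proofs of Lemmas~\ref{lem:gap} and~\ref{lem:amp}}

\begin{proof}[Proof of Lemma~\ref{lem:gap} for the Potts model]
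Let $D_0,D_1$ be paths of odd length, sited at their ends, with
\[
1/q<p_0<p_1<1/q+\tau_*^2(s_1-s_0)/2.
\]
Fix $\delta\leq(s_1-s_0)/4$ with $\tau_*^2\delta<(p_0-1/q)/2$. We first estimate $\tau_F$ within $O(\eta)$, for a sited graph $F$ in $\Cc$ and a small $\eta$, in time $\mathrm{poly}(|V(F)|,1/\eta)$.

Take $n=\lceil\eta^{-2}\rceil$ hubs with $\eps=n^{-2}$, and an odd $\ell$ with $\theta^\ell=\Theta(\eta/n)$. A \emph{plain link} is a path of length $\ell$, and has coupling $J_0=J(\theta^\ell)$. An \emph{$F$-link} joins the site of $F$ to the two ports by paths of lengths $1$ and $\ell$. Its coupling is $J_F=\theta\tau_FJ_0(1+O(\eta))$, and $J_F\leq J_0$. Choose $m=\Theta(1/\eta)$ with $nmJ_0\leq K_q/2$.

Let $H_j$ have $m$ $F$-links and $j$ plain links between every two hubs, and a vacant site on the first two hubs. It lies in $\Cc$. The ideal weight of a phase vector of type $x$ is proportional to $e^{Kns(x)/2}$, where
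\[
K=K(j)=n(mJ_F+jJ_0).
\]
Let $j$ run from $0$ to $O(1/\eta)$, far enough that $njJ_0\geq K_q+1$ at the end.

By exchangeability, the ideal probability that $Y_1=Y_2$ is $\E[s(x)]+O(1/n)$. By \eqref{eq:vacant} and (I1),
\[
p(H_j)=1/q+\tau_*^2(\E[s(x)]-s_0)+O(1/n).
\]
If $K\leq K_q-\eta$, then Lemma~\ref{lem:MF}(b) shows that $s(x)\geq s_0+\delta$ has ideal probability at most $n^{O(1)}e^{-n\eta\delta/2}$. This tends to $0$ with $\eta$, so $p(H_j)\leq p_0$. Similarly, $K\geq K_q+\eta$ gives $p(H_j)\geq p_1$.

Run the $\Gap$ algorithm on every $H_j$, and let $j_1$ be the first index answered ``high''. Since $K$ grows in steps of $\Theta(\eta)$, we have $K(j_1)=K_q+O(\eta)$. Repeating without the $F$-links gives $j_0$ with $nj_0J_0=K_q+O(\eta)$. Subtracting yields $\theta\tau_F=(j_0-j_1)/m+O(\eta)$.

Finally, build the input graph $G$ one edge at a time. Adding an edge $uv$ to a subgraph $G'$ multiplies the partition function by $1+(\beta-1)p(F)$, where $F$ is $G'$ sited at $\{u,v\}$. Taking $\eta$ to be a small multiple of the target error divided by $|E(G)|$ gives an FPRAS.
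\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp} for the Potts model]
Let $\delta=(s_1-s_0)/4$, and let $\eta$ be a sufficiently small constant. Choose $d$ so that the $d$-regular expander $\Xc$ has non-trivial eigenvalues at most $\eta d$ in absolute value. Choose an odd $\ell\geq3$ such that $J_0=J(\theta^\ell)\leq\eta/d$. Put a constant-size hub with $\eps=\eta$ and enough ports on each vertex of $\Xc$.

Add paths of length $\ell$ as links, one at a time, in rounds. Each round puts one link on every edge of $\Xc$. Let $B_0$ be the graph after the first round, and let $B_1,B_2,\dots$ be the subsequent graphs. Stop after the first round $m$ with $J_0md\geq K_q+1$. This takes a constant number of rounds.

By the expander mixing lemma, a phase vector $Y$ of type $x$ makes $e(Y)=\frac{dN}2(s(x)\pm\eta)$ edges of $\Xc$ monochromatic. Suppose $B_j$ has $m$ complete rounds, and put $K=J_0md\leq K_q+2$. An incomplete round changes log-weights by at most $\eta N/2$. Using (I1), type $x$ therefore has probability at most
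\[
\exp\big(N(\Phi_K(x)-\Phi_K^*+O(\eta))+O(\log N)\big),
\]
where the constant in $O(\eta)$ depends only on $q$.

Let $\Omega_0=\{s\leq s_0+\delta\}$ and $\Omega_1=\{s\geq s_1-\delta\}$. For small $\eta$, Lemma~\ref{lem:MF} gives condition 1 of Lemma~\ref{lem:coexist}. Condition 2 holds because a link has field in $[1,\beta]$.

Let $X$ be the sum of the bits at the sites of the first-round links. Given $Y$, such a bit is $1$ with ideal probability $A_1$ if the two phases agree, and $A_0$ otherwise. These values arise from \eqref{eq:vacant} by multiplying the odds by the field of the link. Hence $A_1-A_0\geq d_0$ for some $d_0>0$ independent of $\eta$. By (I2), the difference in condition 3 is at least
\[
\tfrac{dN}2\big(d_0(2\delta-2\eta)-10\eta\big)=\Omega(N).
\]

List all graphs obtained from some $B_j$ by deleting a first-round link, sited at the two freed ports. Let $B$ be the one supplied by Lemma~\ref{lem:coexist}. Then
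\[
\Gamma(B)=\sum_{f\in E(B)}\big(\Pr(f\text{ is monochromatic}\mid\xi=1)-\Pr(f\text{ is monochromatic}\mid\xi=0)\big).
\]
Every term is non-negative. Indeed, random-cluster connection probabilities increase with each edge weight \cite[Chapter 3]{Gri}. Differentiating in the weight of an auxiliary edge across the site shows that $\xi$ has non-negative covariance with each indicator in the sum.

Keeping only the edges of the first-round links gives $\Gamma(B)\geq g(c_3N-1)$, where $g$ is the gap of a link. Finally, $g=\beta\frac{\partial}{\partial\beta}\ln\frac{1+(q-1)\theta^\ell}{1-\theta^\ell}$ is a positive constant.
\end{proof}

\section{Hardness of vertex-edge observables for 2-spin systems}\label{sec:2spin}

\subsection{Fields and gaps}

If $y=p(F)/(1-p(F))$, then conditioning on the spin of the site of $F$ gives $R_F=\psi(y)$ and $g_F=\chi(y,\Gamma(F))$, where
\begin{equation}\label{eq:R2spin}
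\psi(y)=\frac{1+\gamma y}{\beta+y},\qquad \chi(y,u)=\frac{\gamma y(c+u)}{1+\gamma y}-\frac{\beta b+uy}{\beta+y}.
\end{equation}
The function $\chi$ is affine in $u$, with slope
\[
\omega(y)=\frac{\mathrm d\ln\psi}{\mathrm d\ln y}=-\frac{(1-\beta\gamma)y}{(1+\gamma y)(\beta+y)}\in(-1,0).
\]
Attaching a field $R$ to a port on side $\pm$ adds $\pm h(R)$ to the ideal log-odds of phase $+$, where
\[
h(R)=\ln\frac{1-q_++q_+R}{1-q_-+q_-R}.
\]
We have $h'>0$ and $h(1)=0$. In a single hub whose attachments give total log-odds $\Lambda$, a vacant port on side $+$ has, by (I1),
\begin{equation}\label{eq:logistic}
p=q_-+\frac{q_+-q_-}{1+e^{-\Lambda}}\pm3\eps.
\end{equation}

\begin{lemma}\label{lem:dense}
Some bipartite sited graph $D$ has $R_D\neq1$. The closure of the set of values $p(F)$, over bipartite sited graphs $F$, contains $[q_-,q_+]$.
\end{lemma}

\begin{proof}
An isolated vertex has odds $\lambda$. We first find a site with different odds. If $\psi(\lambda)\neq1$, take an end of a single edge. Otherwise $\left(\begin{smallmatrix}\beta&\lambda\\1&\gamma\lambda\end{smallmatrix}\right)$ is a multiple of a stochastic matrix, with stationary law proportional to $(1,\lambda)$ and second eigenvalue $\vartheta\neq0$. A vertex of the $4$-cycle then has odds $(\lambda+\vartheta^4)/(1+\lambda\vartheta^4)$. This equals $\lambda$ only if $\lambda=1$. In that case $\psi(\lambda)=1$ would force $\beta=\gamma$, which is excluded.

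So there are two distinct fields, and $D$ exists. Attaching $F$ to a new vertex turns $R_F$ into $\psi(\lambda R_F)$. This map is injective and strictly reduces distances in $\ln R$, so at most one point has a finite orbit. The set of fields is therefore infinite. As it is bounded, $h(R_F)-h(R_{F'})$ takes arbitrarily small non-zero values.

Attaching $m$ copies of $F$ to side $+$ of a hub and $m$ copies of $F'$ to side $-$ gives $\Lambda=m(h(R_F)-h(R_{F'}))$. These values are dense in $\mathbb R$. Now let $\eps\to0$ in \eqref{eq:logistic}.
\end{proof}

The correlation inequality used for the Potts model does not apply to a general observable. In its place we use gadgets whose contribution outweighs that of the hubs.

\begin{lemma}\label{lem:sensor}
For every $L$ there is a bipartite sited graph $T$ with $|g_T|\geq L$.
\end{lemma}

The proof is in Appendix~\ref{app:sensor}. The point is that $R_T$ stays bounded however large $L$ is.

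\subsection{The reduction -- proofs of Lemmas~\ref{lem:gap} and~\ref{lem:amp}}

Fix $D$ from Lemma~\ref{lem:dense}, and let $h_D=|h(R_D)|>0$. A copy of $D$ adds $h_D$ or $-h_D$ to the log-odds of a hub, according to the side on which it is attached.

\begin{proof}[Proof of Lemma~\ref{lem:gap} for 2-spin systems]
Choose $D_0,D_1$ with $q_-<p_0<p_1<q_+$. By \eqref{eq:logistic} there are constants $\eps$ and $\Lambda_0$ such that $\Lambda\leq-\Lambda_0$ implies $p\leq p_0$, and $\Lambda\geq\Lambda_0$ implies $p\geq p_1$.

Given $F$ and an integer $m$, form $H_j$ from one hub by attaching $m$ copies of $F$ on side $+$, and $|j|$ copies of $D$ so that $\Lambda=mh(R_F)+jh_D$. Its site is a vacant port on side $+$. Let $j$ run over a range $|j|=O(m)$ large enough to cover both outcomes. The first $j$ answered ``high'' satisfies $mh(R_F)+jh_D=O(1)$. Since $h(R(p))$ has derivative bounded away from zero on $[c_0,1-c_0]$, we obtain $p(F)$ within $O(1/m)$.

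Now add the edges of the input graph one at a time. Let $uv$ be the next edge and $G'$ the current subgraph. Write $P_{ij}=\Pr_{G'}(\sigma(u)=i,\sigma(v)=j)$. The partition function is multiplied by $\beta P_{00}+P_{01}+P_{10}+\gamma P_{11}$, which is bounded below by a positive constant.

We can estimate the marginals $P_u$ and $P_v$ of spin $1$ in $G'$. We can also estimate the marginal of $u$ after attaching $D$ to $v$, which is
\[
\frac{P_u+(R_D-1)P_{11}}{1+(R_D-1)P_v}.
\]
As $R_D\neq1$, these three numbers determine all $P_{ij}$ within $O(1/m)$. A polynomially large $m$ gives an FPRAS.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp} for 2-spin systems]
Let $h_{\max}$ bound $|h(R)|$ over all fields. Put $\tilde q_\pm(R)=q_\pm R/(1-q_\pm+q_\pm R)$, and let $d_0>0$ be a lower bound on $\tilde q_+(R)-\tilde q_-(R)$ over all fields. Choose $\ell$ with $\ell h_D\geq h_{\max}+2$, and put $h_1=h_{\max}+\ell h_D$.

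Let $M(x,y)$ be the expected weight of an edge whose ends independently have spin $1$ with probabilities $x$ and $y$. Then
\[
M(q_+,q_+)M(q_-,q_-)-M(q_+,q_-)^2=(\beta\gamma-1)(q_+-q_-)^2<0.
\]
Thus $\alpha=M(q_+,q_+)M(q_-,q_-)/M(q_+,q_-)^2$ lies in $(0,1)$. Choose $k$ with $\alpha^{k/100}\leq e^{-h_1-2}$, and fix a hub with $t=3k+\ell+1$ and $\eps=d_0/40$. The graph $T$ of Lemma~\ref{lem:sensor} will be chosen last.

Put a hub on every vertex of the $3$-regular expander. For each of its edges $uv$, add $k$ edges from side $+$ of $u$ to side $-$ of $v$, and $k$ edges from side $-$ of $u$ to side $+$ of $v$. In every hub $v$, attach a copy of $T$ to a port $w_v$ on side $+$, and $\ell$ copies of $D$ on the side that favours phase $-$. This is $B_0$. Obtain $B_1,\dots,B_{\ell N}$ by moving the copies of $D$ to the opposite side, one at a time. All these graphs are bipartite.

The ideal weight of a phase vector $Y$ is proportional to
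\[
\alpha^{k\cdot\mathrm{cut}(Y)}\exp\Big(\sum_{v:\,Y_v=+}\Lambda_v\Big),\qquad|\Lambda_v|\leq h_1,
\]
where $\mathrm{cut}(Y)$ counts the expander edges with unequal phases. Let $\Omega_0$ consist of the vectors with at most $N/8$ pluses, and $\Omega_1$ of those with at least $7N/8$.

Any other vector has $\mathrm{cut}(Y)\geq N/100$, so its weight is at most $e^{-2N}$ times that of the all-minus vector. In $B_0$ every $\Lambda_v\leq-2$, so each vector in $\Omega_1$ has relative weight at most $e^{-7N/4}$. The last graph is symmetric. Summing over at most $2^N$ vectors and using (I1) gives condition 1 of Lemma~\ref{lem:coexist}.

Condition 2 holds with a constant depending only on $R_D$. For $X=\sum_v\sigma(w_v)$, (I2) gives condition 3 with $c_2=\frac34d_0-10\eps=d_0/2$. In particular, $c_3$ does not depend on $T$.

List all graphs obtained from some $B_j$ by deleting one copy of $T$, sited at the freed port. Let $B$ be the one supplied by Lemma~\ref{lem:coexist}. The remaining copies of $T$ contribute at least $|g_T|(c_3N-1)$ to $\Gamma(B)$ in absolute value. All other vertices and edges contribute at most $C_3N$, with $C_3$ independent of $T$. Choosing $|g_T|\geq2(C_3+1)/c_3$ gives $|\Gamma(B)|\geq N$ for large $N$.
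\end{proof}

\section{The optimal factor for bipartite independent sets}\label{sec:sharp}

Write $w=1+\lambda$ and $\pi=\lambda/w$, and drop $\lambda$ from $Z$ and $\Mc$. Let $\Hs$ denote entropy, and let $\Hs(x)$ be the entropy of a coin of bias $x$. The numerical bounds on $r^*(1)$ are proved in Appendix~\ref{app:num}.

\subsection{The algorithm}

\begin{lemma}\label{lem:free}
For all fixed $\lambda,\eps>0$, a randomized polynomial-time algorithm estimates $\ln Z(G)$ within $\eps|V(G)|$ on all bipartite graphs $G$, with probability at least $3/4$.
\end{lemma}

The proof, which follows \cite{LY}, is in Appendix~\ref{app:free}.

\begin{proof}[Proof of Item 1 of Theorem~\ref{thm:sharp}]
For the random independent set $I$ we have $\ln Z=\Hs(I)+\Mc\ln\lambda$. Reveal the vertices one at a time. Each is occupied with conditional probability $x\leq\pi$, and $\Hs(x)\geq x\Hs(\pi)/\pi$ by concavity. Hence $\Hs(I)\geq\Mc\,\Hs(\pi)/\pi$. Since $\Hs(\pi)+\pi\ln\lambda=\ln w$, this gives $\Mc\leq\pi\log_wZ$. (See \cite{DST} for other comparisons of this kind.)

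A bipartite graph on $n$ vertices has $n/2\leq\log_wZ\leq n$. Also $\ln Z\leq n\Hs(\Mc/n)+\Mc\ln\lambda$, so $\Mc=\Omega(n)$ and $\rho$ is finite. Therefore
\[
\pi\log_wZ/\rho\ \leq\ \Mc\ \leq\ \pi\log_wZ.
\]
Lemma~\ref{lem:free} estimates $\log_wZ$ within any fixed relative error. Output the resulting estimate of $\pi\log_wZ/\sqrt\rho$, with the constant factor rounded to a close enough rational.
\end{proof}

\subsection{The reduction}

We balance copies of a nearly extremal graph $A$ against mutually non-adjacent vertices. The two phases have the same weight, but their average sizes are in ratio $\rho_A$.

\begin{proof}[Proof of Item 2 of Theorem~\ref{thm:sharp}]
Fix $\Delta_0$ with $(1,0,\lambda)\in\mathcal N_{\Delta_0}$. By Lemma~\ref{lem:gap} and \cite{CGG}, it suffices to solve $\Gap(p_0,p_1)$ for bipartite sited graphs $H$ of maximum degree $\Delta_0$.

Choose a bipartite $A$ with sides $L_A,R_A$ and $\rho_A>r^2$. Put $m_0=\Mc(A)$ and $m_1=\pi\log_wZ(A)$, and fix a rational $\Theta$ with $rm_0<\Theta<m_1/r$. We will choose a small constant $\delta$, then a large constant $n$, and then a large even $N\geq|V(H)|^2$.

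\smallskip\noindent\emph{The graphs.}
For each vertex $v$ of the $3$-regular expander on $N$ vertices, take $n$ disjoint copies of $A$, with combined sides $L_v,R_v$, and a set $U_v$ of $k_v$ new vertices. Join $U_u$ completely to $R_v$ whenever $u=v$ or $uv$ is an edge. The result is bipartite.

Say that $v$ has state $1$ if $I$ meets $U_v$, state $0$ if $I$ meets $R_v$, and state $*$ otherwise. The only constraint is that states $0$ and $1$ are never adjacent. Let $W=(Z(A)/w^{|L_A|})^n$. This grows exponentially in $n$, since $\rho_A>1$ forces $R_A\neq\emptyset$. Relative to state $0$, state $1$ has weight $(w^{k_v}-1)/(W-1)$ and state $*$ has weight $1/(W-1)$.

Let $k^*=\lceil\log_wW\rceil$, and fix $\ell$ with $w^{\ell-1}\geq200$. Start with all $k_v=k^*-\ell$, and raise them by one unit at a time until all equal $k^*+\ell$. For large $n$, the relative weight of state $1$ starts at most $1/100$, ends at least $100$, and never exceeds $C=2w^{\ell+1}$. Each step multiplies it by at most $2w$ at one vertex.

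\smallskip\noindent\emph{Two phases.}
Let $\Omega_i$ be the event that at least $(1-\delta)N$ vertices have state $i$. Outside $\Omega_0\cup\Omega_1$, at least $\delta^2N/120$ vertices have state $*$. Indeed, if at most $\delta N/2$ do, then states $0$ and $1$ each occur at least $\delta N/2$ times. At least $\delta^2N/40$ edges then leave the set of vertices in state $1$, and all of them end in state $*$.

Consequently $\Omega_0\cup\Omega_1$ fails with probability at most $(3C)^N(W-1)^{-\delta^2N/120}$, which is at most $e^{-N}$ for large $n$. Let $\Lambda=\Pr(\Omega_1)/\Pr(\Omega_0)$. In the first graph $\Lambda\leq3^N100^{-(1-\delta)N}=o(1)$, and in the last graph $1/\Lambda$ satisfies the same bound.

Given state $i\in\{0,1\}$, the expected number of occupied vertices in $L_v\cup R_v\cup U_v$ is $nm_i+O(1)$. For $i=1$ this uses $n|L_A|+k_v=n\log_wZ(A)+O(1)$. In any state the number is $O(n)$. Hence
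\begin{equation}\label{eq:mix}
\frac{\Mc}{nN}=\frac{m_0+\Lambda m_1}{1+\Lambda}+O(\delta)+o(1),
\end{equation}
where the $o(1)$ term vanishes as $n$ and $N$ grow. So there is $Q>1$, depending only on $\lambda,A,r,\Theta$, with the following property for small $\delta$ and large $n,N$. The output of an $r$-approximation is above $\Theta nN$ if $\Lambda\geq Q$, and below $\Theta nN$ if $\Lambda\leq1/Q$.

Run the approximation on all the graphs, and let $B$ be the first with output above $\Theta nN$. Its odds satisfy $1/Q\leq\Lambda_B\leq2wQ$.

\smallskip\noindent\emph{Adding the instance.}
Put $Q'=8wQ^2$. Since $p_0<p_1$, there are constant positive integers $t,k'$ such that
\[
(1-p_0)^tw^{k'}\geq Q',\qquad 2(1-p_1)^tw^{k'}\leq1/Q'.
\]
Pick $v$ uniformly at random. Enlarge $U_v$ by $k'$ vertices with the same neighbours. Then add $t$ copies of $H$, and join their sites completely to $U_v$. The graph is still bipartite, and its degrees are bounded by a constant $\Delta$.

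Up to a common factor, this multiplies the weight of state $1$ at $v$ by
\[
f=(1-p(H))^t\,\frac{w^{k_v+k'}-1}{w^{k_v}-1},
\]
and changes nothing else. The fraction lies in $[w^{k'},2w^{k'}]$. So $f\geq Q'$ on low instances and $f\leq1/Q'$ on high ones. Also $1/f_0\leq f\leq f_0$, for a constant $f_0\geq2$ independent of $\delta$ and $n$. Thus \eqref{eq:mix} remains valid for the new graph, with its own odds $\Lambda$.

In $B$, let $e_1$ be the probability that $v$ is not in state $1$ given $\Omega_1$, and let $e_0$ be the probability that it is in state $1$ given $\Omega_0$. Both have mean at most $\delta$ over $v$. With probability at least $0.9$, both are at most $20\delta$. Taking $20\delta\leq1/f_0$, the new odds
\[
\Lambda=\Lambda_B\,\frac{f(1-e_1)+e_1}{1-e_0+fe_0}
\]
are then within a factor $4$ of $f\Lambda_B$. Hence $\Lambda\geq Q$ on low instances and $\Lambda\leq1/Q$ on high ones. One more call to the approximation tells them apart.
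\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:sensor}}\label{app:sensor}

Suppose that the gaps $g_F$ of bipartite sited graphs are bounded. By \eqref{eq:R2spin}, so are the values $\Gamma(F)$. Let $S$ be the closure of the set of pairs $(R_F,g_F)$, a compact set. Attaching $j\in\{1,2\}$ graphs to a new vertex gives a sited graph, because $\Delta\geq3$. By continuity, if $(R_i,g_i)\in S$ for $i\leq j$, then
\begin{equation}\label{eq:closed}
\big(\psi(y),\chi(y,u)\big)\in S,\qquad\text{where } y=\lambda\prod_{i\leq j}R_i,\quad u=a+\sum_{i\leq j}g_i.
\end{equation}

\paragraph{Step 1: $S$ is the graph of a function.}
Suppose that $(R,g),(R,g')\in S$ with $g\neq g'$. Take a hub, attach $m$ graphs on each side at ports $w_1,\dots,w_{2m}$, and use a vacant port $z$ on side $+$ as the site. The resulting graph has
\[
\Gamma=\Gamma_0+\sum_id_ig_i,\qquad d_i=\frac{\mathrm{Cov}(\sigma(w_i),\sigma(z))}{\mathrm{Var}(\sigma(z))},
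\]
where $g_i$ is the gap attached at $w_i$. For a fixed hub, $\Gamma_0$ and the $d_i$ are continuous functions of the attached fields alone.

When all fields equal $R$, the two phases are equally likely in the ideal distribution. For $w_i$ on side $+$, the ideal covariance is then $\frac14(q_+-q_-)(\tilde q_+(R)-\tilde q_-(R))>0$. By (I1), a small enough $\eps$ gives $d_i\geq d>0$ for these ports, with $d$ independent of $m$.

Let the attachments on side $-$ tend to $(R,g)$. Let those on side $+$ tend either to $(R,g)$ or to $(R,g')$. The two limits of $\Gamma$ differ by at least $md|g-g'|$. This is unbounded in $m$, a contradiction.

So $S$ is the graph of a function $f$, which is continuous because $S$ is compact. By Lemma~\ref{lem:dense}, its domain contains an interval of positive length.

\paragraph{Step 2: $f$ is constant on every such interval $I$.}
In \eqref{eq:closed} with $j=2$, the new field depends only on $R_1R_2$. Since $\omega\neq0$, Step 1 shows that $f(R_1)+f(R_2)=2f(\sqrt{R_1R_2})$ on $I$. By continuity, $f(R)=k\ln R+l$ on $I$ for some $k,l$.

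The interval $I'=\psi(\lambda I)$ also lies in the domain, so $f(R)=k'\ln R+l'$ on $I'$. Now \eqref{eq:closed} with $j=1$ gives
\[
k'\ln\psi(y)+l'=\chi(y,a+l-k\ln\lambda)+k\,\omega(y)\ln y
\]
for $y\in\lambda I$, and hence for all $y>0$ by analyticity. As $\beta>0$, every term but the last extends analytically to $y=0$. The function $\omega(y)\ln y$ is asymptotic there to a non-zero multiple of $y\ln y$, so it does not. Thus $k=0$.

\paragraph{Step 3: the observable is trivial.}
Let $f=l$ on $I$. By \eqref{eq:closed} and Step 2, for each $j\in\{1,2\}$ the function $\chi(\cdot,a+jl)$ is constant on an interval. We have
\[
\chi(y,u)=-b+\gamma(c+u)\frac y{1+\gamma y}-(u-b)\frac y{\beta+y}.
\]
The functions $1$, $\frac y{1+\gamma y}$ and $\frac y{\beta+y}$ are linearly independent, since $\beta>0$ and $\beta\gamma\neq1$. So $\chi(\cdot,u)$ is constant only if $u=b$ and $\gamma(c+b)=0$, and its value is then $-b$.

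It follows that $a+l=a+2l=b$, so $l=0$ and $a=b$. As $I$ was arbitrary, $f$ also vanishes on $I'$, where its value is $-b$. Hence $a=b=\gamma c=0$, contradicting non-triviality.\qed

\section{Proof of Lemma~\ref{lem:free}}\label{app:free}

The variational principle, the resampling step and the low-degree search below are due to Liu and Yin \cite{LY}, who use a degree that grows with $\log n$. Our modification is an $\ell_1$ penalty. It makes the objective Lipschitz, so that constant degree suffices.

Let $G$ have vertex set $[n]$ and sides $L,R$. It suffices to achieve error $3\eps n+O(1)$. Let $g(u)=\ln\frac u{1-u}$ on $(0,1)$. Its integral over a set of measure $x$ is at most $\Hs(x)$, with equality for $(1-x,1)$. In particular $g$ has mean zero.

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Let $\hat U_i$ be the block of the first $s$ binary digits of $U_i$, and put $\hat g_i=\E[g(U_i)\mid\hat U_i]$. Choose the constant $s$ so that $\E|\hat g_i-g(U_i)|\leq\eps$, and then $C\geq\max|\hat g_i|$ with $e^{-C}\leq\eps$.

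Let $P=\{x\in[0,1]^n:x_u+x_v\leq1\text{ for all edges }uv\}$. For $y\in\mathbb R^n$ define
\[
\Psi(y)=\max_{x\in P}\Big(\ln\lambda\sum_ix_i-C\|x-y\|_1\Big).
\]
For $F=(F_1,\dots,F_n)$, where $F_i$ is a real function of $\hat U_1,\dots,\hat U_i$, set
\[
\mathcal V(F)=\E\Big[\sum_i\hat g_iF_i+\Psi(F)\Big].
\]

\paragraph{Every $F$ has $\mathcal V(F)\leq\ln Z+\eps n$.}
Clipping each $F_i$ to $[0,1]$ increases $\Psi$ by $C$ times the $\ell_1$ distance moved, so it does not decrease $\mathcal V$. Assume that this has been done.

For $y\in[0,1]^n$ and $t\in(0,1)$, let $y^t_i=\one[y_i>t]$ for $i\in L$, and $y_i^t=\one[y_i>1-t]$ for $i\in R$. Averaging over $t$ recovers $y$ and preserves $\ell_1$ distances. If $x\in P$, then $x^t$ is an independent set. Hence
\[
\Psi(y)\leq\int_0^1\Psi_0(y^t)\,\mathrm dt,\qquad\text{where }\Psi_0(z)=\max_{I\text{ independent}}\big(|I|\ln\lambda-C\|\one_I-z\|_1\big).
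\]
Fix $t$ and let $X=F^t$. Since $X_i$ is a function of $\hat U_1,\dots,\hat U_i$,
\[
\E[\hat g_iX_i]=\E[g(U_i)X_i]\leq\Hs(X_i\mid U_{<i})\leq\Hs(X_i\mid X_{<i}).
\]
By the Gibbs variational principle,
\[
\sum_i\E[\hat g_iX_i]+\E\Psi_0(X)\leq\Hs(X)+\E\Psi_0(X)\leq\ln\sum_{z\in\{0,1\}^n}e^{\Psi_0(z)}\leq\ln Z+n\ln(1+e^{-C}).
\]
Integrating over $t$ proves the bound.

\paragraph{Some $F$ of constant degree has $\mathcal V(F)\geq\ln Z-3\eps n$.}
Sample the hard-core model sequentially. That is, let $X_i(U)=\one[U_i>1-x_i]$, where $x_i$ is the conditional probability that $i$ is occupied given $X_{<i}$. Then $\sum_i\E[g(U_i)X_i]=\Hs(I)$.

Obtain $U'$ from $U$ by resampling each coordinate independently with probability $\eps$. Put $F_i=\E[X_i(U')\mid\hat U]$, which depends only on $\hat U_1,\dots,\hat U_i$. Since $F\in P$, we have $\E\Psi(F)\geq\Mc\ln\lambda$. Also $\E[\hat g_iF_i]=(1-\eps)\E[\hat g_iX_i(U)]$. As $\Hs(I)\leq n$, it follows that $\mathcal V(F)\geq\ln Z-2\eps n$.

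Expand $F_i$ in the Walsh basis of the digits. A character that involves $k$ blocks has coefficient $(1-\eps)^k$ times the corresponding coefficient of $X_i$. Deleting the characters with more than $D$ blocks therefore changes $F_i$ by at most $(1-\eps)^D$ in $L^2$, and so in $L^1$. The expression inside $\mathcal V$ is $2C$-Lipschitz in each $F_i$. Choose the constant $D$ with $2C(1-\eps)^D\leq\eps$. The truncated $F$ has the required value, and its coefficients lie in $[-1,1]$.

\paragraph{The algorithm.}
The truncated functions are described by $n^{O(1)}$ coefficients in $[-1,1]$. For each $\hat U$, the expression inside $\mathcal V$ is bounded by $n^{O(1)}$ and is $n^{O(1)}$-Lipschitz in these coefficients. Apply Hoeffding's inequality and a union bound over a grid of $\exp(n^{O(1)})$ coefficient vectors. With probability at least $3/4$, the average over $n^{O(1)}$ samples of $\hat U$ is within $1$ of $\mathcal V$ everywhere.

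Maximizing this average is a linear program of polynomial size, with one copy of $x\in P$ for each sample. Rounding $\ln\lambda$ and the values of $\hat g_i$ to inverse-polynomial accuracy costs a further $O(1)$. By the two bounds above, its optimum is within $3\eps n+O(1)$ of $\ln Z$.\qed

\section{Bounds on $r^*(1)$}\label{app:num}

\paragraph{Lower bound.}
For $\lambda\leq1<256/243$, the hard-core model on the $5$-regular tree has a unique Gibbs measure; see \cite{Wei}. Hence, along $5$-regular bipartite graphs of growing girth, $\Mc_\lambda/|V|$ tends to the tree marginal $x/(1+2x)$, where $x(1+x)^4=\lambda$. Integrating $\frac{\mathrm d}{\mathrm d\lambda}\ln Z_\lambda=\Mc_\lambda/\lambda$ gives
\[
\frac{\ln Z_1}{|V|}\to4\ln(1+x)-\tfrac32\ln(1+2x),\qquad x=0.32471\ldots
\]
At $\lambda=1$ the two limits are $0.19686\ldots$ and $0.37414\ldots$, respectively. So $\rho(1)>1.37$ and $r^*(1)>1.17$.

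\paragraph{Upper bound.}
Measure entropy in bits. Let $A$ have sides $L,R$, and let $S=\log_2Z_1(A)\geq\max\{|L|,|R|\}$. Write $\E|I\cap L|=xS$ and $\E|I\cap R|=yS$.

Given $I\cap L$, the vertices of $R$ without an occupied neighbour are independent fair coins. So $\Hs(I\cap R\mid I\cap L)=2yS$. Moreover,
\[
\Hs(I\cap L)\leq|L|\,\Hs(xS/|L|)\leq S\,\Hs(x),
\]
because $t\mapsto t\,\Hs(xS/t)$ is increasing. Thus $\Hs(x)+2y\geq1$, and symmetrically $\Hs(y)+2x\geq1$.

By concavity, $z=(x+y)/2$ satisfies $\Hs(z)+2z\geq1$. The left side increases on $[0,\frac12]$ and is below $0.998$ at $0.17$, so $z>0.17$. Therefore $\rho_A=1/(4z)<1.471$ for every $A$, and $r^*(1)<1.22$.\qed

\end{document}
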